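\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
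\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bn}{\mathbf{n}}
\renewcommand{\d}{\partial}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tV}{\widetilde V}
\newcommand{\tE}{\widetilde E}
\newcommand{\tj}{\tilde\jmath}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\Flim}{Flim}

\begin{document}

\title[A Beilinson-type formula in arbitrary codimension]{A Beilinson-type formula for the $V$-filtration in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davis and Yang proved that, for a mixed Hodge module on which a function $f$ acts bijectively, the steps $V^\alpha$, $\alpha\geq 0$, of the $V$-filtration along $f$ underlie pro-mixed Hodge modules. We prove this for an arbitrary mixed Hodge module and for the $V$-filtration along a subscheme cut out by any number $r$ of equations. The Euler operator acts by a morphism of pro-mixed Hodge modules, and for this the range $\alpha\geq0$ is optimal.

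For $r=1$, a second construction shows that $V^\alpha$, with its Hodge filtration, underlies a pro-mixed Hodge module for every real $\alpha$. For arbitrary $r$ and $\alpha$, it is a direct summand of a filtered $\sD$-module which does. As applications, we extend to higher codimension Beilinson's formula for nearby cycles and the formula of Musta\c{t}\u{a} and Popa for Hodge ideals, and we prove that $\gr^FV^\alpha$ is Cohen--Macaulay for $0<\alpha\leq r$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we express the $V$-filtration of Kashiwara and Malgrange along a subscheme of arbitrary codimension as a limit of mixed Hodge modules. We apply this to the structure of its Hodge filtration and to Hodge ideals.

Let $X$ be a smooth complex algebraic variety, $f=(f_1,\dots,f_r)$ a tuple of regular functions on $X$, and $\iota:X\to X\times\C^r$ its graph embedding. For a mixed Hodge module $\cM$ on $X$, regarded as a left $\sD_X$-module, we write
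\begin{equation}\label{eq:graph}
\iota_+\cM=\bigoplus_{\nu\in\Z_{\geq0}^r}\cM\otimes\d_t^\nu,\qquad F_p\iota_+\cM=\bigoplus_\nu F_{p-|\nu|}\cM\otimes\d_t^\nu,\qquad s=-\sum_{i=1}^r\d_{t_i}t_i .
\end{equation}
Thus we omit the customary shift by $r$ in the Hodge filtration. Let $V^\bullet\iota_+\cM$ be the $V$-filtration along $X\times\{0\}$ \cite{Kas,Mal,BMS}, indexed so that $s+\alpha$ is nilpotent on $\gr_V^\alpha$. For $\cM=\cO_X$, it determines the multiplier ideals of $(f_1,\dots,f_r)$ \cite{BMS}.

The $\sD_X$-modules $V^\alpha\iota_+\cM$ are usually not holonomic, so they cannot underlie mixed Hodge modules. We say that a filtered $\sD_X$-module $(\cN,F)$ \emph{underlies a pro-mixed Hodge module} (cf.\ \cite{DV,DMB}) if there are an inverse system $\{\cN_n\}$ of mixed Hodge modules on $X$ and compatible filtered $\sD_X$-linear maps $\rho_n:\cN\to\cN_n$ such that, for each $p$, the map $F_p\cN\to F_p\cN_n$ is bijective for $n\gg0$. We then write
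\[ \cN=\Flim_n\cN_n:=\bigcup_p\varprojlim_nF_p\cN_n .\]
The main theorem of Davis and Yang \cite[Theorem 1.1]{DY25} gives filtered isomorphisms
\begin{equation}\label{eq:DY}
V^\alpha\iota_+\cM=\Flim_n j_*\left(\frac{j^*\cM[s]f^s}{(s+\alpha)^n}\right),\qquad V^{>\alpha}\iota_+\cM=\Flim_n j_!\left(\frac{j^*\cM[s]f^s}{(s+\alpha)^n}\right),
\end{equation}
where $j$ is the inclusion of $\{f\neq0\}$. It has three hypotheses: $r=1$, the function $f$ acts bijectively on $\cM$, and $\alpha\geq0$. For $\alpha<0$, they obtain \eqref{eq:DY} without the filtrations. Our main theorem is the following.

\begin{thm}\label{thm:main}
Let $\cM$ be any mixed Hodge module on $X$, let $f_1,\dots,f_r$ be any regular functions, and let $\alpha\in\R$. Let $\cN$ be $V^\alpha\iota_+\cM$ or $V^{>\alpha}\iota_+\cM$, with the filtration induced by \eqref{eq:graph}.
\begin{enumerate}
\item\label{it:pos} If $\alpha\geq0$, then $\cN$ underlies a pro-mixed Hodge module $\{\cN_n\}$ on $X$, on which $s+\alpha$ acts by nilpotent morphisms of mixed Hodge modules $\cN_n\to\cN_n(-1)$.
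\item\label{it:hyp} If $r=1$, then $\cN$ underlies a pro-mixed Hodge module on $X$ for every $\alpha$.
\item\label{it:summand} For every $r$ and $\alpha$, the filtered $\sD_X$-module $\cN$ is a direct summand of one that underlies a pro-mixed Hodge module on $X$.
\end{enumerate}
\end{thm}

Part \eqref{it:pos} is optimal: its conclusion fails for every $r$ and every $\alpha<0$ (Example \ref{ex:sharp}). We do not know whether the words ``direct summand'' can be removed from part \eqref{it:summand} when $r\geq2$ and $\alpha<0$.

The closest earlier generalisation of \eqref{eq:DY} is the multivariate one in \cite{DY26}. It concerns a different filtration, indexed by $\R^r$ and attached to the divisor $t_1\cdots t_r=0$ rather than to the subvariety $t_1=\dots=t_r=0$. For the latter, the basic compatibilities between $F$ and $V$ are due to Chen and Dirks \cite{CD}, and we use them below. Note also that $V^\alpha\iota_+\cM$ depends only on the restriction of $\cM$ to $\{f\neq 0\}$ when $\alpha>0$. So for $r=1$ the new cases of Theorem \ref{thm:main} have $\alpha\leq0$.

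\subsection{Explicit formulas}
For indices up to $r$, the approximating modules have the same shape as in \eqref{eq:DY}, provided that the equations are chosen generically. Replacing $f$ by $\gamma f$ for $\gamma\in\GL_r(\C)$ amounts to a linear change of the coordinates $t_i$, so it does not affect $(\iota_+\cM,F,V)$. For $\ba\in\R^r$, write $|\ba|=\sum a_i$ and
\[ I_{\ba,n}=\big((s_1+a_1)^n,\dots,(s_r+a_r)^n\big)\subseteq\C[\bs]=\C[s_1,\dots,s_r].\]

\begin{thm}\label{thm:toric}
Fix $\cM$ and $\ba\in\R^r$, and replace $f$ by $\gamma f$ for a general $\gamma\in\GL_r(\C)$. Let $J$ be the inclusion of $\{f_1\cdots f_r\neq0\}$. Then there are filtered $\sD_X[\bs]$-linear isomorphisms
\begin{align*}
V^{|\ba|}\iota_+\cM&\xrightarrow{\sim}\Flim_nJ_*\left(J^*\cM[\bs]f^{\bs}/I_{\ba,n}\right)&&\text{if }\ba\in(0,1]^r,\\
V^{>|\ba|}\iota_+\cM&\xrightarrow{\sim}\Flim_nJ_!\left(J^*\cM[\bs]f^{\bs}/I_{\ba,n}\right)&&\text{if }\ba\in[0,1)^r,
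\end{align*}
where $s_i$ acts on the left by $-\d_{t_i}t_i$. On $\{f_1\cdots f_r\neq0\}$, they send $m\otimes1$ to $mf^{\bs}$.
\end{thm}

The right-hand sides are the limits studied in \cite{DY26}. So, for general equations, the multivariate $V$-filtration on $(0,1]^r$ depends only on $|\ba|$ and agrees with the $V$-filtration along the subscheme. Our proof does not use the results of \cite{DY26}.

\begin{cor}\label{cor:CM}
In the setting of Theorem \ref{thm:toric}, let $\ba\in(0,1]^r$ and $\alpha=|\ba|$. For every $p$, the sequence
\[ (F_{p-1}V^\alpha\iota_+\cM)^{\oplus r}\xrightarrow{(s_i+a_i)_i}F_pV^\alpha\iota_+\cM\xrightarrow{\bs=-\ba}F_pJ_*(J^*\cM\cdot f^{-\ba})\to0\]
is exact. Moreover, if $\gr^FV^\alpha\iota_+\cM$ is non-zero, then it is a coherent Cohen--Macaulay $(\gr^F\sD_X)[\bs]$-module of dimension $\dim X+r$, on which $s_1,\dots,s_r$ is a regular sequence.
\end{cor}

For $\cM=\cO_X$, the corollary computes the Hodge ideals of $\sum a_i\operatorname{div}(f_i)$ from the $V$-filtration of the ideal $(f_1,\dots,f_r)$. The case $r=1$ is due to Musta\c{t}\u{a} and Popa \cite[Theorem A]{MP}; see also \cite[Corollary 1.2]{DY25}. The case $p=0$ follows from \cite[Theorem 1]{BMS} and the description of multiplier ideals by general elements \cite[\S 9.2]{Laz}.

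The Cohen--Macaulay property fails for $\alpha>r\geq2$. For example, if $f$ is the identity of $\C^r$ and $\cM=\cO$, then $\gr^FV^\alpha\iota_+\cM$ is the ideal $(f_1,\dots,f_r)^{\lceil\alpha\rceil-r}$ in $\gr^F\sD$. So large indices require a replacement for $t^{\bs}$. The property of $t^{\bs}$ that matters is that it exhibits $\sD_{\C^r\setminus0}$ as a pro-mixed Hodge module, with a generator that is homogeneous of degree $-|\ba|$ up to a nilpotent operator. In \S\ref{sec:kernels}, we construct such a structure $\{\cK_n\}$ of degree $-\alpha$ for every $\alpha\geq0$. We use the isomorphism $\PP^{r-1}=\mathrm{Sym}^{r-1}\PP^1$ and the splitting of the logarithm variation at roots of unity. Theorem \ref{thm:formula} then gives, for all $\alpha>0$ and a general linear translate of $\{\cK_n\}$,
\[ V^\alpha\iota_+\cM=\Flim_n\cH^0j_*(j^*\cM\otimes f^*\cK_n),\qquad V^{>\alpha}\iota_+\cM=\Flim_n\cH^0j_!(j^*\cM\otimes f^*\cK_n),\]
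where $j$ is now the inclusion of the complement of $\{f_1=\dots=f_r=0\}$. Passing to the quotient, we obtain a version of Beilinson's formula \cite{Bei} in higher codimension:
\begin{equation}\label{eq:Beilinson}
\gr_V^\alpha\iota_+\cM=\Flim_n\coker\big(\cH^0j_!(j^*\cM\otimes f^*\cK_n)\to\cH^0j_*(j^*\cM\otimes f^*\cK_n)\big).
\end{equation}
For $r\geq2$, the graded pieces of a $V$-filtration need not be coherent over $\sD_X$ \cite[\S1.2]{CD}. Formula \eqref{eq:Beilinson} nevertheless gives them a Hodge structure.

\begin{cor}\label{cor:graded}
For every mixed Hodge module $\cB$ on $X\times\C^r$ and every $\alpha>0$, the filtered $\sD_X$-module $(\gr_V^\alpha\cB,F)$ underlies a pro-mixed Hodge module on $X$.
\end{cor}

\subsection{Negative indices}
The modules in \eqref{eq:DY} are built from iterated integrals of the form $dt/t$. To prove Theorem \ref{thm:main}\eqref{it:hyp}, we use instead iterated integrals of holomorphic forms on branched covers of $\PP^1$. These define unipotent variations on the covers, in the sense of Hain and Zucker \cite{HZ}, whose conjugate Hodge filtration is trivial. The forms can therefore be chosen freely. We choose them so that the first $\lceil-\alpha\rceil$ layers of the variation have no singularity at $t=0$. Theorem \ref{thm:main}\eqref{it:summand} is deduced from part \eqref{it:pos} and Corollary \ref{cor:graded} by adding variables.

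\subsection{Remarks on the foundations}
As in \cite{DY25}, we state our results for the complex mixed Hodge modules of \cite{SS}. We use the standard formalism of mixed Hodge modules and Theorem \ref{thm:CD} below. These are published for Saito's theory \cite{Saito88,Saito90,CD}. In the complex theory, whose mixed part is not yet completely written, we take them for granted.

To rely only on published results, one can work with $\bar\Q$-mixed Hodge modules as in \cite[\S1.4]{DY25}, and take $\alpha$ and $\ba$ rational. Every step of the $V$-filtration then occurs at a rational index, and the proofs are unchanged. The one exception is \S\ref{subsec:hyp}, where the variations are summands of complexified real variations with finite local monodromy. There one uses Saito's theory with real coefficients, extended to $\C$ in the same way. That subsection does not use Theorem \ref{thm:CD}.

\section{Hodge and $V$-filtrations along a subvariety}

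Throughout, $E=\C^r$ has coordinates $t_1,\dots,t_r$, and we put $E^\circ=E\setminus\{0\}$ and $\theta=\sum t_i\d_{t_i}$. We write $q_*$ and $q_!$ for direct images of mixed Hodge modules, and $q_\bullet$ for the direct image of sheaves. Quasi-coherent sheaves on $X\times E$ are identified with their direct images on $X$. Smooth pullbacks are shifted so as to preserve mixed Hodge modules; they act on each $F_p$ by pullback of $\cO$-modules.

\subsection{The $V$-filtration}
Let $V^k\sD_{X\times E}$ consist of the operators sending $(t_1,\dots,t_r)^l$ into $(t_1,\dots,t_r)^{l+k}$ for all $l$. The $V$-filtration of a mixed Hodge module $\cB$ on $X\times E$ is the unique exhaustive, decreasing, discrete and left continuous filtration by coherent $V^0\sD_{X\times E}$-modules such that
\begin{enumerate}[label=(\roman*)]
\item $V^k\sD_{X\times E}\cdot V^\beta\cB\subseteq V^{\beta+k}\cB$ for all $k$ and $\beta$,
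\item $\sum_it_iV^\beta\cB=V^{\beta+1}\cB$ for $\beta\gg0$,
\item $\theta+r-\beta$ is nilpotent on $\gr_V^\beta\cB$ for all $\beta$.
\end{enumerate}
Its jumps lie in finitely many classes modulo $\Z$. The same definition applies, in local coordinates, along any smooth subvariety.

The functors $\cB\mapsto F_pV^\beta\cB$ are exact. Indeed, $F_p\gr_V^\beta$ is exact, being a homogeneous part of the Hodge filtration on the Verdier specialisation \cite[2.30]{Saito90}, \cite[\S2.4]{CD}. Hence $F_p/F_pV^\beta$ is exact, and so is $F_p$.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{CD}}]\label{thm:CD}
Consider the Koszul complex of $t_1,\dots,t_r$,
\begin{equation}\label{eq:Koszul}
F_pV^\beta\cB\to(F_pV^{\beta+1}\cB)^{\oplus r}\to\dots\to F_pV^{\beta+r}\cB,
\end{equation}
in degrees $0,\dots,r$. It is exact if $\beta>0$. If $\beta=0$, its $l$th cohomology is a step of the Hodge filtration of $\cH^li^!\cB$, where $i$ is the inclusion of $X\times\{0\}$.
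\end{thm}

\subsection{The case of a smooth divisor}\label{subsec:divisor}
Let $\cN$ be a mixed Hodge module, $\{u=0\}$ a smooth divisor, and $j$ the inclusion of its complement. We recall the following from \cite[\S3.2]{Saito88} and \cite[\S2]{Saito90}; see also \cite[\S2.2]{DY25}.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} For $\beta>0$ we have $V^\beta\cN=V^\beta j_*j^*\cN$, and $F_pV^\beta\cN$ consists of the sections of $V^\beta\cN$ lying in $F_p$ on $\{u\neq0\}$. If $\cN=j_*j^*\cN$, this also holds for $\beta=0$.
\item\label{S2} The map $\d_u:F_{p-1}\gr_V^{\beta+1}\cN\to F_p\gr_V^\beta\cN$ is bijective for $\beta<0$. If $\cN=j_!j^*\cN$, this also holds for $\beta=0$.
\end{enumerate}
By \ref{S2}, we have $F_p\cN=\sum_l\d_u^lF_{p-l}V^0\cN$, and the inclusion
\begin{equation}\label{eq:twoterm}
\big[F_{p-1}V^{\beta+1}\cN\xrightarrow{\d_u}F_pV^\beta\cN\big]\subseteq\big[F_{p-1}\cN\xrightarrow{\d_u}F_p\cN\big]
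\end{equation}
is a quasi-isomorphism for $\beta\leq0$. For a $!$-extension, the index $0$ may be replaced by a small positive number in both statements.

In particular, let $r=1$ and let $\cM$ be a mixed Hodge module on $X$. Applying \eqref{eq:twoterm} to $\iota_+\cM$ gives exact sequences
\begin{equation}\label{eq:eps}
0\to F_{p-1}V^{\beta+1}\iota_+\cM\xrightarrow{\d_t}F_pV^\beta\iota_+\cM\xrightarrow{\varepsilon}F_p\cM\to0\qquad(\beta\leq0).
\end{equation}
Here, for any $r$, we write $\varepsilon$ for the projection $\sum m_\nu\otimes\d_t^\nu\mapsto m_0$, which is the quotient by $\sum_i\d_{t_i}\iota_+\cM$.

\subsection{Passing to the blow-up}
Let $\tE$ be the blow-up of $E$ at the origin, with exceptional divisor $H$, and let $q:X\times\tE\to X$ be the projection. On the first standard chart, with coordinates $u=t_1$ and $w_i=t_i/t_1$, we have $u\d_u=\theta$ and $\d_{w_i}=t_1\d_{t_i}$. So the linear vector fields $t_i\d_{t_l}$ generate $T_{\tE}(-\log H)$.

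Let $\cB$ be a mixed Hodge module on $X\times E$, and let $\widetilde\cB$ be the $*$-extension of $\cB|_{X\times E^\circ}$ to $X\times\tE$. Write $V_H$ for $V$-filtrations along $H$, and set
\[ \tV^\beta=V_H^{\beta+1-r}\widetilde\cB,\qquad F_p\tV^\beta=\{v\in\tV^\beta: v|_{X\times E^\circ}\in F_p\cB\}.\]

\begin{lem}\label{lem:blowup}
Restriction gives an isomorphism $F_pV^\beta\cB\cong\mathbf Rq_\bullet F_p\tV^\beta$ for $\beta>0$. If $\cH^0i^!\cB=\cH^1i^!\cB=0$, it also gives $F_pV^0\cB\cong q_\bullet F_p\tV^0$.
\end{lem}

\begin{proof}
On the $l$th chart, $\widetilde\cB$ is $\cB[t_l^{-1}]$. We claim that there
\begin{equation}\label{eq:chart}
\tV^\beta=\bigcup_kt_l^{-k}V^{\beta+k}\cB .
\end{equation}
The right-hand side is stable under $\sD_X$, the functions on the chart and the linear vector fields, hence under $V_H^0\sD$. Multiplication by $t_l$ raises $\beta$ by $1$ bijectively. For $\beta\gg0$, the right-hand side is generated by $V^\beta\cB$ over the functions on the chart, so it is coherent over $V^0_H\sD$ for all $\beta$. Finally, $\theta+r-\beta$ is nilpotent on the graded piece of index $\beta$, as one checks on generators. So \eqref{eq:chart} follows from the uniqueness of the $V$-filtration.

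Consider the graded $\C[t_1,\dots,t_r]$-module $R=\bigoplus_kF_pV^{\beta+k}\cB$. Filtered colimits commute with finite intersections, so \eqref{eq:chart} identifies $F_p\tV^\beta$ on the $l$th chart with $R[t_l^{-1}]_0$. Hence the \v{C}ech complex of $F_p\tV^\beta$, augmented by $F_pV^\beta\cB$, computes the degree zero part of the local cohomology
\[ H^\bullet_{\mathfrak m}(R)=\varinjlim_n\mathrm{Ext}^\bullet_{\C[t]}(\C[t]/\mathfrak m^n,R),\qquad\mathfrak m=(t_1,\dots,t_r).\]
The module $\mathfrak m/\mathfrak m^n$ is an iterated extension of copies of $\C$ placed in degrees $k\geq1$. For such a copy, the degree zero part of $\mathrm{Ext}^\bullet(-,R)$ is the cohomology of \eqref{eq:Koszul} with $\beta+k$ in place of $\beta$, which vanishes when $\beta\geq0$. Thus $H^\bullet_{\mathfrak m}(R)_0$ is the cohomology of \eqref{eq:Koszul} itself. Both assertions now follow from Theorem \ref{thm:CD}.
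\end{proof}

\subsection{Restriction to general fibres}\label{subsec:general}
Let $G$ be a smooth variety of dimension $d$ and $\cA$ a mixed Hodge module on $X\times G$. For $\gamma$ in a dense open subset of $G$, depending only on the characteristic variety of $\cA$, the inclusion $i_\gamma$ of $X\times\{\gamma\}$ is non-characteristic. Then
\[ \cA_\gamma:=i_\gamma^*\cA[-d]\cong i_\gamma^!\cA[d](d)\]
is a mixed Hodge module, and $F_p\cA_\gamma=F_p\cA\otimes_{\cO_G}\C_\gamma$ \cite[Lemma 2.25]{Saito90}. Recall that $i_\gamma^*$ commutes with $j_!$ and $i_\gamma^!$ commutes with $j_*$, for an open embedding $j$. So $\cA\mapsto\cA_\gamma$ commutes with the functors $\cH^lj_!$ and $\cH^lj_*$, as long as $i_\gamma$ is non-characteristic for $\cA$ and for all these cohomology modules.

\section{Differential operators as a pro-mixed Hodge module}\label{sec:kernels}

In this section, we construct the objects which replace $\cO_{\C^*}[s]t^s/(s+\alpha)^n$ in higher codimension.

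\begin{definition}
A \emph{kernel of exponent $\alpha$} is an inverse system $\{\cK_n\}_{n\geq1}$ of mixed Hodge modules on $E^\circ$, with compatible global sections $e_n$ of $F_0\cK_n$, such that:
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} the map $F_p\sD_{E^\circ}\to F_p\cK_n$, $Q\mapsto Qe_n$, is surjective for all $p$ and bijective for $p<n$;
\item\label{K2} there is a nilpotent morphism $N:\cK_n\to\cK_n(-1)$ with $Ne_n=(\theta+\alpha)e_n$;
\item\label{K3} up to isomorphism, only finitely many simple $\sD$-modules occur as subquotients of the $\cK_n$.
\end{enumerate}
\end{definition}

\subsection{The logarithm variation}
Let $T$ be a torus with coordinates $z_1,\dots,z_r$, and let $\ba\in\R^r$. Let $I\subseteq\C[\bs]$ be an ideal of finite codimension, generated by homogeneous polynomials with rational coefficients in the $s_i+a_i$. Then
\[ \cL_I=\cO_T[\bs]z^{\bs}/I\]
is an admissible variation of mixed Hodge structure: it is a quotient of the logarithm variation of $T$, tensored with the unitary local system $\cO_Tz^{-\ba}$ (see \cite[\S2.3]{DY25}). Its Hodge filtration is given by the degree in $\bs$, so that $F_p\cL_I=F_p\sD_T\cdot z^{\bs}$. Its fibre at $1\in T$ is the split structure in which the $s_i+a_i$ have type $(-1,-1)$. Each $s_i+a_i$ is a morphism $\cL_I\to\cL_I(-1)$, and the construction is compatible with monomial changes of coordinates.

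We need the \emph{splitting principle}, familiar from the work of Beilinson and Deligne on polylogarithms (see \cite{HW}): at a torsion point $\zeta\in T$, the line $F_0$ is a Hodge substructure of the fibre. Indeed, up to a scalar, parallel transport from $1$ to $\zeta$ is multiplication by $\exp(-\sum_i(s_i+a_i)\log\zeta_i)$. Since $\log\zeta_i\in2\pi\sqrt{-1}\,\Q$, this preserves the rational structure generated by the $2\pi\sqrt{-1}(s_i+a_i)$. So the fibre at $\zeta$ is again split.

For an integer $d\geq1$, put $h_d(x)=1-x^d$, and put $h_0=1$.

\begin{lem}\label{lem:line}
Let $\cL=\cO_{\C^*}[s]x^s/(s+a)^n$.
\begin{enumerate}
\item\label{it:shriek} If $0\leq a<1$, the $!$-extension of $\cL$ to $\C$ has Hodge filtration $F_p\sD_\C\cdot x^s$, where $x^s$ is regarded as a section of $V^{>0}$.
\item\label{it:star} Let $0<a\leq1$ and $d\geq0$, and let $\cG$ be the $*$-extension of $\cL$ from $\{xh_d\neq0\}$ to $\C$. Put $e=x^s/h_d$. Then $\sD_\C\cdot e$ is a mixed Hodge submodule of $\cG$, with Hodge filtration $F_p\sD_\C\cdot e$.
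\end{enumerate}
\end{lem}

\begin{proof}
The assertions are local, and clear where $xh_d\neq0$. Near $0$, the sheaf $F_pV^{>0}$ in case \eqref{it:shriek} and the sheaf $F_pV^0$ in case \eqref{it:star} are both equal to
\[ \sum_{l\leq p}\cO s^lx^s=\sum_{l\leq p}\cO(x\d_x)^lx^s .\]
So the assertions hold near $0$ by \S\ref{subsec:divisor}, and $\sD_\C\cdot e=\cG$ there.

Near a root $\zeta$ of $h_d$, we have $F_p\cG=\sum_l\d_x^l\big((x-\zeta)^{-1}F_{p-l}\cL\big)$, so $e\in F_0\cG$. The residue identifies $\cG/\cL$ with $i_{\zeta*}\cL_\zeta(-1)$. By the splitting principle, the preimage $\cG'$ of $i_{\zeta*}(F_0\cL_\zeta)(-1)$ is a mixed Hodge submodule of $\cG$. The residue of $e$ spans $F_0\cL_\zeta$, so $F_p\sD\cdot e$ lies in $F_p\cG'$ and surjects onto $F_p(\cG'/\cL)$. It also contains $F_p\sD\cdot h_de=F_p\cL$. Hence $F_p\cG'=F_p\sD\cdot e$.
\end{proof}

\begin{example}\label{ex:toric}
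Take $T=(\C^*)^r\subseteq E^\circ$. Let $\cK_n$ be the $*$-extension of $\cL_{I_{\ba,n}}$ to $E^\circ$ if $\ba\in(0,1]^r$, or its $!$-extension if $\ba\in[0,1)^r$. This is a kernel of exponent $|\ba|$, with $e_n=t^{\bs}$ and $N=\sum(s_i+a_i)$. Surjectivity in \ref{K1} follows from Lemma \ref{lem:line} with $d=0$, by taking external products. Injectivity can be checked on $T$. There $F_p\sD_T$ is identified with the polynomials in $\bs$ of degree at most $p$ over $\cO_T$, and $I_{\ba,n}$ contains no non-zero polynomial of degree less than $n$. Finally, \ref{K3} holds because the $\sD$-module $\cK_n$ is an iterated extension of $\cK_1$.
\end{example}

\subsection{Kernels of arbitrary exponent}
Lemma \ref{lem:line} allows us to lower the degree of the generator by introducing poles at roots of unity. We transport this from $\PP^1$ to $\PP^{r-1}$ by taking a symmetric power.

\begin{prop}\label{prop:kernels}
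For every $r\geq1$ and $\alpha\geq0$, there is a kernel of exponent $\alpha$.
\end{prop}

\begin{proof}
For $r=1$, take $\cO_{\C^*}[s]t^s/(s+\alpha)^n$. For $\alpha=0$, use Example \ref{ex:toric}. So let $m=r-1\geq1$, and write
\[ \alpha=2a+d,\qquad 0<a\leq1,\quad d\in\Z_{\geq0}.\]
Identify $E$ with $\mathrm{Sym}^m\C^2$. Let $Y\subseteq(\C^2)^{\otimes m}$ be the variety of non-zero pure tensors, and let $\pi:Y\to E^\circ$ be the multiplication map. This map is a base change of $(\PP^1)^m\to\PP^m$. So $Y$ is smooth, $\pi$ is finite, and $E^\circ$ is the quotient of $Y$ by the symmetric group $S_m$.

We first construct a system on $Y$. The tensors $c\cdot(1,x_1)\otimes\dots\otimes(1,x_m)$ form a chart $\C^*\times\C^m$ of $Y$, containing the torus $T=(\C^*)^{m+1}$. Consider the variations
\[ \cL_I=\cO_T[\sigma,s_1,\dots,s_m]\,c^\sigma x_1^{s_1}\cdots x_m^{s_m}/I\]
centred at the maximal ideal $\mathfrak n=(\sigma+2a,s_1+a,\dots,s_m+a)$. Let $\cG_I$ be the $*$-extension of $\cL_I$ from $\{\prod_ih_d(x_i)\neq0\}\subseteq T$ to $Y$, and set
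\begin{equation}\label{eq:e}
e=c^{\sigma-d}\prod_{i=1}^m\frac{x_i^{s_i}}{h_d(x_i)},\qquad \cK'_n=\sD_Y\cdot e\subseteq\cG_{\mathfrak n^n}.
\end{equation}
We claim that $\cK_n'$ is a mixed Hodge submodule and that $F_p\cK'_n=F_p\sD_Y\cdot e$.

The claim is local on $Y$. On the chart above, take $I=((\sigma+2a)^n,(s_1+a)^n,\dots,(s_m+a)^n)$. Then $\cG_I$ is an external product, so the corresponding claim for $\sD_Y\cdot e\subseteq\cG_I$ follows from Lemma \ref{lem:line}\eqref{it:star}. It passes to the image under $\cG_I\to\cG_{\mathfrak n^n}$ by strictness. Now $Y$ is covered by $2^m$ such charts, indexed by subsets $\Sigma\subseteq\{1,\dots,m\}$. Their coordinates are $c'=c\prod_{i\in\Sigma}x_i$, together with $x_i'=1/x_i$ for $i\in\Sigma$ and $x_i'=x_i$ otherwise. In these coordinates $e$ has, up to sign, the same form \eqref{eq:e}, with $s_i$ replaced by $s_i'=\sigma-s_i$ for $i\in\Sigma$. Since $s_i'+a=(\sigma+2a)-(s_i+a)$, the ideal $\mathfrak n$ also keeps its form. So the same argument applies on every chart, and the claim follows.

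As in Example \ref{ex:toric}, the map $F_p\sD_Y\to F_p\cK_n'$ is bijective for $p<n$. The group $S_m$ acts on $\cK_n'$ by permuting the $x_i$ and the $s_i$, and fixes $e$. Since $\pi$ is finite, we obtain mixed Hodge modules
\[ \cK_n=(\pi_*\cK_n')^{S_m}\]
on $E^\circ$, with surjective transition maps.

We check \ref{K1}. By Saito's direct image theorem \cite[Theorem 2.14]{Saito90}, the filtered right module $\omega_{E^\circ}\otimes\pi_*\cK_n'$ is computed by the strict complex $\pi_\bullet(\Omega_Y^{r+\bullet}\otimes\cK_n'\otimes\pi^*\sD_{E^\circ})$. Its step $F_p$ involves only $F_l\cK_n'$ with $l\leq p$. With $\sD_Y$ in place of $\cK_n'$, this complex is a filtered resolution of $\pi_\bullet\omega_Y\otimes\sD_{E^\circ}$. Hence we have $S_m$-equivariant isomorphisms
\[ \pi_\bullet\omega_Y\otimes F_p\sD_{E^\circ}\xrightarrow{\sim}\omega_{E^\circ}\otimes F_p\pi_*\cK_n',\quad \eta\otimes Q\mapsto[\eta\otimes e\otimes Q]\qquad(p<n).\]
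Write $dt=dt_1\wedge\dots\wedge dt_r$, and define $e_n$ by $dt\otimes e_n=[\pi^*dt\otimes e\otimes1]$. Since $(\pi_\bullet\omega_Y)^{S_m}=\omega_{E^\circ}$, taking invariants shows that $F_p\sD_{E^\circ}\to F_p\cK_n$ is bijective for $p<n$. Surjectivity for all $p$ follows, because the transition maps are strict surjections.

For \ref{K2}, note that $\theta_Y=c\d_c$ lifts $\theta$, and that $(\theta_Y+\alpha)e=(\sigma+2a)e$. So $\sigma+2a$ preserves $\cK_n'$ and induces a nilpotent morphism $N:\cK_n\to\cK_n(-1)$. The forms $dt$ and $\pi^*dt$ are homogeneous of degree $r$, so
\[ -dt\otimes(r+\theta)e_n=(dt\otimes e_n)\theta=[(\pi^*dt\otimes e)\theta_Y\otimes1]=-[\pi^*dt\otimes(r+\theta_Y)e\otimes1].\]
This gives $(\theta+\alpha)e_n=Ne_n$. Finally, every simple subquotient of $\cK_n$ occurs in $\pi_*\cG_{\mathfrak n}$, which proves \ref{K3}.
\end{proof}

\section{A Beilinson-type formula in arbitrary codimension}

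\subsection{The main theorem}
Let $\cM$ be a mixed Hodge module on $X$, let $j:U=f^{-1}(E^\circ)\to X$ be the inclusion, and put $G=\GL_r(\C)$. Fix a kernel $\{\cK_n\}$ of exponent $\alpha\geq0$. Since $G$ acts transitively on $E^\circ$, the map
\[ U\times G\to U\times E^\circ,\qquad(x,\gamma)\mapsto(x,\gamma f(x)),\]
is smooth. Let $\cA_n$ be the pullback of $j^*\cM\boxtimes\cK_n$ under this map. We also write $j$ for the inclusion $U\times G\to X\times G$. By \ref{K3}, the characteristic varieties of all the modules $\cH^lj_*\cA_n$ and $\cH^lj_!\cA_n$ lie in one conic Lagrangian subvariety. So, for $\gamma$ in a single dense open subset of $G$, \S\ref{subsec:general} applies to all of them. For such $\gamma$, we have mixed Hodge modules
\[ \cA_{n,\gamma}=j^*\cM\otimes(\gamma f)^*\cK_n \]
on $U$, equipped with nilpotent morphisms $N$.

\begin{thm}\label{thm:formula}
For $\gamma$ as above, there are filtered $\sD_X$-linear maps
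\[ \rho_n:V^{>\alpha}\iota_+\cM\to\cH^0j_!\cA_{n,\gamma}\qquad\text{and}\qquad\rho_n:V^\alpha\iota_+\cM\to\cH^0j_*\cA_{n,\gamma},\]
compatible with each other and with the transition maps, and given on $U$ by
\begin{equation}\label{eq:rho}
m\otimes\d_t^\nu\mapsto m\otimes f^*\big((-\d_t)^\nu\gamma^*e_n\big).
\end{equation}
They carry $s+\alpha$ to $N$. If $F_{p-n}\cM=0$, then the first map is bijective on $F_p$. So is the second, provided that $\alpha>0$ or $\cM=\cH^0j_*j^*\cM$.
\end{thm}

\begin{proof}
We compute over all of $G$, where the tensor product is a smooth pullback of an external product, and restrict to $\gamma$ at the end. Put $\cB=\iota_+\cM$ and $W=X\times G\times\tE$. Let $\tj$ be the inclusion of $X\times G\times E^\circ$ in $W$, and let $q:W\to X\times G$ be the projection. Let $\cC_n$ be the pullback of $\cB\boxtimes\cK_n$ under the smooth map
\[ X\times G\times E^\circ\to(X\times E^\circ)\times E^\circ,\qquad(x,\gamma,t)\mapsto((x,t),\gamma t).\]
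By smooth base change, $\cC_n$ is the direct image of $\cA_n$ under the graph embedding of $f$. The map $q$ is projective on the closure of this graph. So Saito's direct image theorem gives, for $?\in\{!,*\}$,
\begin{equation}\label{eq:direct}
F_p\cH^0j_?\cA_n=\mathbf R^0q_\bullet F_p\DR(\tj_?\cC_n).
\end{equation}
Here $\DR$ is the de Rham complex in the direction of $\tE$. With the normalisation \eqref{eq:graph}, the term of $F_p\DR$ in degree $-l$ is $\Omega_{\tE}^{r-l}\otimes F_{p-l}$.

\emph{Step 1: the $V$-filtration of $\tj_*\cC_n$ along $H$.}
Let $\cV^\beta$ be the pullback of $\tV^\beta$ to $W$. Let $\sD^{\log}$ be the pullback to $W$ of $V_H^0\sD_{\tE}$, filtered by order. Give $\cV^\beta\otimes_{\cO_W}\sD^{\log}$ the tensor product filtration, and consider
\[ \mu_n:\cV^\beta\otimes\sD^{\log}\to\tj_*\cC_n,\qquad v\otimes Q\mapsto v\otimes Q\big((\gamma t)^*e_n\big).\]
We claim that, for $\beta\geq\alpha+r$, it induces surjections
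\begin{equation}\label{eq:mu}
F_p(\cV^\beta\otimes\sD^{\log})\to F_pV_H^{\beta+1-r-\alpha}\,\tj_*\cC_n,
\end{equation}
which are bijective if $F_{p-n}\cM=0$.

By \ref{K2}, the annihilator of $e_n$ is stable under right multiplication by $\theta$, hence under $[\theta,-]$. So it is homogeneous for the scaling action on $E^\circ$. Thus $(\cK_n,F)$ is graded with $e_n$ in degree $0$, and $\theta$ acts in degree $l$ by $l-\alpha+N$.

Work on a standard chart $X\times G\times\tE_0$, where $t=uw$ with $w=(1,w_2,\dots,w_r)$. Over $\{u\neq0\}$, the grading gives a filtered $\cO$-linear isomorphism
\begin{equation}\label{eq:rescale}
(\gamma t)^*\cK_n\cong(\gamma w)^*\cK_n,\qquad(\gamma t)^*k\mapsto u^l(\gamma w)^*k\quad\text{for $k$ of degree }l .
\end{equation}
It commutes with differentiation in $\gamma$ and $w$, and turns $u\d_u$ into $u\d_u-\alpha+N$. Now
\[ \psi:X\times G\times\tE_0\to(X\times\tE_0)\times E^\circ,\qquad(x,\gamma,u,w)\mapsto((x,u,w),\gamma w),\]
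is defined and smooth also along $u=0$. By \eqref{eq:rescale}, $\tj_*\cC_n$ is the module $\psi^*(\widetilde\cB\boxtimes\cK_n)$ with the action of $u\d_u$ modified by $-\alpha+N$. It follows that
\[ V_H^{\beta+1-r-\alpha}\,\tj_*\cC_n=\psi^*(\tV^\beta\boxtimes\cK_n).\]
Indeed, the axioms of a $V$-filtration may be checked on the graded pieces of the finite filtration of $\cK_n$ by the kernels of the powers of $N$. On these, the modification only shifts the eigenvalues of $u\d_u$ by $-\alpha$.

By \ref{S1}, a section of this sheaf lies in $F_p$ if and only if it does so on $\{u\neq0\}$. Splitting the filtration of $\cK_n$ over $\C$ on affine open sets, and using the flatness of $\psi$, we see that the target of \eqref{eq:mu} is
\[ \psi^*\Big(\sum_lF_{p-l}\tV^\beta\boxtimes F_l\cK_n\Big).\]

To describe the source in the same way, apply \eqref{eq:rescale} to the graded module $\sD_{E^\circ}$ in place of $\cK_n$. The $\cO$-modules $F_l\sD_{E^\circ}$ and $F_l\sD^{\log}$ are both generated by the products of at most $l$ linear vector fields. These products have degree $0$, and their span is preserved by conjugation by $\gamma$. So $Q\mapsto Q((\gamma t)^*1)$ identifies $F_l\sD^{\log}$ with $(\gamma w)^*F_l\sD_{E^\circ}$ on the whole chart. Therefore $\mu_n$ is the pullback under $\psi$ of
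\[ \tV^\beta\boxtimes\sD_{E^\circ}\to\tV^\beta\boxtimes\cK_n,\qquad v\boxtimes Q\mapsto v\boxtimes Qe_n .\]
By \ref{K1}, this is surjective on each $F_p$. If $F_{p-n}\cM=0$, then $F_{p-n}\tV^\beta=0$. So $F_p$ of the source lies in $\tV^\beta\boxtimes F_{n-1}\sD_{E^\circ}$, where the map is injective. This proves the claim.

\emph{Step 2: the de Rham complex.}
Write $\DR_{\log}$ for the de Rham complex formed with $\Omega^\bullet_{\tE}(\log H)$. The inclusions
\[ \DR_{\log}(V_H^1\tj_*\cC_n)\to\DR(\tj_*\cC_n),\qquad\DR_{\log}(V_H^{>1}\tj_*\cC_n)\to\DR(\tj_!\cC_n)\]
are filtered quasi-isomorphisms. Indeed, by \ref{S1} they are obtained locally from \eqref{eq:twoterm}, for the index $0$ or a small positive index respectively, by forming Koszul complexes in the $\d_{w_i}$. The map $\mu_n$ commutes with logarithmic vector fields, acting on the source by the Leibniz rule. So it induces a map of logarithmic de Rham complexes. By Step 1, when $F_{p-n}\cM=0$ we may replace $F_p\DR(\tj_?\cC_n)$ by $F_p\DR_{\log}(\cV\otimes\sD^{\log})$, where $\cV=\cV^{\alpha+r}$ for $?=*$ and $\cV=\cV^{>\alpha+r}$ for $?={!}$.

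Filter this last complex by allowing, in the $k$th step and in degree $-l$, operators of order at most $k-l$. The $k$th graded piece is the tensor product of $F_{p-k}\cV$ with the Koszul complex whose term in degree $-l$ is
\[ \Omega^{r-l}_{\tE}(\log H)\otimes\mathrm{Sym}^{k-l}T_{\tE}(-\log H).\]
For $k>0$, this Koszul complex is an exact complex of vector bundles. So the inclusion of $\omega_{\tE}(H)\otimes F_p\cV\otimes1$ in degree $0$ is a quasi-isomorphism. Since $\omega_{\tE}(H)=\cO(rH)\,dt$, this sheaf is $dt\otimes F_p\cV^\alpha$ or $dt\otimes F_p\cV^{>\alpha}$, respectively.

To summarise, $v\mapsto dt\otimes v\otimes(\gamma t)^*e_n$ defines filtered maps
\[ \cV^\alpha\to\DR(\tj_*\cC_n),\qquad\cV^{>\alpha}\to\DR(\tj_!\cC_n).\]
They are linear over $\sD_X$ and $\cO_G$, and they are quasi-isomorphisms on $F_p$ when $F_{p-n}\cM=0$.

\emph{Step 3: conclusion.}
Applying $\mathbf R^0q_\bullet$ and \eqref{eq:direct}, we obtain filtered maps
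\[ V^\alpha\cB\boxtimes\cO_G\to\cH^0j_*\cA_n,\qquad V^{>\alpha}\cB\boxtimes\cO_G\to\cH^0j_!\cA_n .\]
By Lemma \ref{lem:blowup}, they are bijective on $F_p$ under the hypotheses of the theorem; note that $\cM=\cH^0j_*j^*\cM$ implies $\cH^0i^!\cB=\cH^1i^!\cB=0$. Restricting to $\gamma$ as in \S\ref{subsec:general} gives the maps $\rho_n$, with the asserted bijectivity and compatibilities.

Formula \eqref{eq:rho} follows by integrating by parts in $t$. Similarly, let $\xi$ be a linear vector field, and contract $dt\otimes v\otimes(\gamma t)^*e_n$ with $\xi$. The result lies in the logarithmic complex, and its differential gives the relation
\begin{equation}\label{eq:parts}
\big[dt\otimes(-\xi-\operatorname{div}\xi)v\otimes(\gamma t)^*e_n\big]=\big[dt\otimes v\otimes\xi((\gamma t)^*e_n)\big].
\end{equation}
For $\xi=\theta$, this says that $\rho_n$ carries $s+\alpha$ to $N$.
\end{proof}

By construction, the maps $\rho_n$ are natural in $\cM$, as long as $\gamma$ is general for the modules involved.

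\begin{proof}[Proof of Theorem \ref{thm:main}\eqref{it:pos}]
Proposition \ref{prop:kernels} and Theorem \ref{thm:formula} cover everything except $V^0\iota_+\cM$. For this case, put $\cM'=\cH^0j_*j^*\cM$. If $\cM''$ is supported on $f^{-1}(0)$, then $\iota_+\cM''$ is isomorphic to the direct image of $\cM''$ under the zero section, and so $\varepsilon:F_pV^0\iota_+\cM''\to F_p\cM''$ is bijective. This applies to the kernel and the cokernel of $\cM\to\cM'$. Since $F_pV^0\iota_+$ is exact, we deduce that
\[ F_pV^0\iota_+\cM=F_pV^0\iota_+\cM'\times_{F_p\cM'}F_p\cM .\]
Take the kernel of Example \ref{ex:toric} with $\ba=0$. It is a $!$-extension, so by adjunction there are compatible morphisms $\cK_n\to\cO_{E^\circ}$ sending $e_n$ to $1$. They induce morphisms $\cH^0j_*\cA_{n,\gamma}\to\cM'$, which vanish on the image of $N$. Their composition with $\rho_n$ is $\varepsilon$, as we see on $U$ from \eqref{eq:rho}. Theorem \ref{thm:formula} for $\cM'$ now gives
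\[ V^0\iota_+\cM=\Flim_n\big(\cH^0j_*\cA_{n,\gamma}\times_{\cM'}\cM\big),\]
and $s$ acts on the fibre product by $(N,0)$.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Theorem \ref{thm:toric}]
Apply Theorem \ref{thm:formula} to the kernels of Example \ref{ex:toric}, and rename $\gamma f$ as $f$. By smooth base change and \S\ref{subsec:general}, $\cA_{n,\gamma}$ is the $*$-extension, respectively the $!$-extension, of $J^*\cM[\bs]f^{\bs}/I_{\ba,n}$ to $U$. Since $J$ is affine, $\cH^0j_*\cA_{n,\gamma}$ and $\cH^0j_!\cA_{n,\gamma}$ are respectively the modules in the statement. Linearity over $\C[\bs]$ is \eqref{eq:parts} for the vector fields $t_i\d_{t_i}$ in the new coordinates.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CM}]
We argue as for \cite[Corollary 1.2]{DY25}; compare the freeness results of \cite{DY26}. For $\bn\in\Z_{>0}^r$, let $\cN_{\bn}$ be the $*$-extension of $J^*\cM[\bs]f^{\bs}/((s_i+a_i)^{n_i})_i$. Multiplication by $s_i+a_i$ gives exact sequences of mixed Hodge modules
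\[ 0\to\cN_{\bn'}(1)\to\cN_{\bn}\to\cN_{\bn''}\to0,\]
where $\bn'$ and $\bn''$ are obtained by replacing $n_i$ with $n_i-1$ and $1$. The kernel of the projection $\cN_{\bn}\to\cN_{\bn'}$ is an iterated extension of modules $\cN_{(1,\dots,1)}(l)$ with $l\geq n_i-1$. So each $F_p\cN_{\bn}$ is independent of $n_i$ for large $n_i$.

Take $n_1=\dots=n_{i-1}=1$, and let the other entries tend to infinity. By Theorem \ref{thm:toric} and induction on $i$, the operator $s_i+a_i$ is strictly injective on the quotient of $V^\alpha\iota_+\cM$ by $s_1+a_1,\dots,s_{i-1}+a_{i-1}$. The last quotient is the filtered module $J_*(J^*\cM\cdot f^{-\ba})$. This gives the exact sequence and the regular sequence.

The quotient of $\gr^FV^\alpha\iota_+\cM$ by $\bs$ is thus the associated graded of a mixed Hodge module, so it is Cohen--Macaulay of dimension $\dim X$ \cite[Lemme 5.1.13]{Saito88}. By the graded Nakayama lemma, $\gr^FV^\alpha\iota_+\cM$ is coherent. It is Cohen--Macaulay of dimension $\dim X+r$ along $\bs=0$, and hence everywhere, since it is graded.
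\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:graded}]
Write $y_1,\dots,y_r$ for the coordinates on the second factor of $X\times\C^r$, and take $f=y$. The graph of $f$ is symmetric in $y$ and $t$. So $\iota_+\cB=\bigoplus_\nu\d_y^\nu(\cB\otimes1)$, and
\[ F_pV^\beta\iota_+\cB=\bigoplus_\nu\d_y^\nu(F_{p-|\nu|}V^\beta\cB\otimes1).\]
Hence $(\gr_V^\alpha\cB,F)$ is the common kernel of the $y_i$ on $(\gr_V^\alpha\iota_+\cB,F)$. Theorem \ref{thm:formula} gives \eqref{eq:Beilinson} for $\cB$, and the cokernels there are supported on $X\times\{0\}$. By Kashiwara's equivalence for mixed Hodge modules, the common kernels of the $y_i$ on them, with the induced filtrations, underlie an inverse system of mixed Hodge modules on $X$. Its limit is $\gr_V^\alpha\cB$.
\end{proof}

\section{Negative indices}

\subsection{The Euler operator is not strict}
We first show that the range in Theorem \ref{thm:main}\eqref{it:pos} cannot be enlarged.

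\begin{example}\label{ex:sharp}
Let $\alpha<0$, and choose a rational $\beta$ with $\max(\alpha,-1)<\beta<0$. Take $X=\C$, $f=(x,0,\dots,0)$ and $\cM=\cO_X[x^{-1}]x^\beta$, so that $F_p\cM=\cO_Xx^{\beta-p}$ for $p\geq0$. The section $v=x^{\beta-1}\otimes1$ satisfies $(s+\beta)v=\d_xt_1v$. So it lies in $V^\beta\iota_+\cM\subseteq V^{>\alpha}\iota_+\cM$. Moreover,
\[ (s+\alpha)v=\alpha x^{\beta-1}\otimes1-x^\beta\otimes\d_{t_1}\in F_1\iota_+\cM .\]
If the conclusion of Theorem \ref{thm:main}\eqref{it:pos} held, strictness of morphisms would give $(s+\alpha)v=(s+\alpha)(m\otimes1)$ with $m\in F_0\cM$. Comparing coefficients of $\d_{t_1}$ gives $m=x^{\beta-1}$, which is not in $F_0\cM$.
\end{example}

\subsection{Hypersurfaces}\label{subsec:hyp}
In this subsection $r=1$ and $\cB=\iota_+\cM$. Every $V^{>\alpha}$ is of the form $V^{\alpha'}$, so for Theorem \ref{thm:main}\eqref{it:hyp} it remains to treat $V^\alpha\cB$ with $\alpha<0$. By left continuity, we may assume that $\alpha\in\Q\setminus\Z$. After multiplying $f$ by a general constant, we may also assume that the divisors $t=\pm1$ are non-characteristic for $\cB$. The $V$-filtrations along these divisors then satisfy $V^1\cB=\cB$.

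Put $k=\lceil-\alpha\rceil$. Choose rational numbers
\[ a_0=\dots=a_{k-1}=0,\qquad\alpha+k=a_k>a_{k+1}>\dots>0,\qquad\tfrac12>b_0>b_1>\dots>0,\]
such that $V^{a_i}\cB=V^{\alpha+k}\cB$ for all $i\geq k$. Set
\[ g_i=\begin{cases}1-t^2&\text{if }i<k,\\ t(1-t^2)&\text{if }i\geq k,\end{cases}\qquad\lambda_i=-\frac{a_i}t+\frac{2b_it}{1-t^2}.\]
Let $\cE_n$ be the bundle on $C=\C\setminus\{0,\pm1\}$ with basis $e_0,\dots,e_{n-1}$ and connection
\[ \d_te_i=\lambda_ie_i+g_i^{-1}e_{i+1},\]
where $e_i=0$ for $i\geq n$. Let $F_p\cE_n$ be spanned by the $e_i$ with $i\leq p$, and $W_{-l}\cE_n$ by the $e_i$ with $i\geq l$. Let the conjugate Hodge filtration be concentrated in degree $0$.

\begin{lem}
The $\cE_n$ form an inverse system of admissible complex variations of mixed Hodge structure on $C$. For $n\leq k$, they extend as variations across $t=0$.
\end{lem}

\begin{proof}
The filtration $W$ is flat, and both Hodge filtrations satisfy Griffiths transversality. Each $\gr^W_{-i}$ is a unitary local system of rank one and type $(-i,0)$. So $\cE_n$ is a graded-polarisable variation; its sum with its complex conjugate is a real one. If $n\leq k$, the connection has no pole at $0$.

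For admissibility, pass to a finite \'etale cover $C'\to C$ on which the sections $\tilde e_i=t^{a_i}(1-t^2)^{b_i}e_i$, $i<n$, are single valued. We have $\nabla\tilde e_i=\omega_i\otimes\tilde e_{i+1}$, where
\[ \omega_i=t^{a_i-a_{i+1}}(1-t^2)^{b_i-b_{i+1}}g_i^{-1}\,dt .\]
By our choices, the coefficient of $dt$ has order greater than $-1$ at $0$ and $\pm1$, and degree less than $-1$ at infinity. So $\omega_i$ is holomorphic on the smooth compactification of $C'$. The frame $(\tilde e_i)$ therefore extends the pullback of $\cE_n$ to a variation on that compact curve, and $\cE_n$ is admissible.
\end{proof}

Let $j_0$ and $j_1$ be the inclusions of $f^{-1}(C)$ and $\{f^2\neq1\}$ in $X$. Define mixed Hodge modules $\cN_n'=j_{0*}(j_0^*\cM\otimes f^*\cE_n)$ and
\[ \cN_n=\begin{cases}j_{1*}(j_1^*\cM\otimes f^*\cE_n)&\text{if }n\leq k,\\ \cN_n'\times_{\cN_k'}\cN_k&\text{if }n>k.\end{cases}\]
The following theorem implies Theorem \ref{thm:main}\eqref{it:hyp}.

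\begin{thm}
There are compatible filtered $\sD_X$-linear maps $V^\alpha\iota_+\cM\to\cN_n$, which are bijective on $F_p$ whenever $F_{p-n}\cM=0$.
\end{thm}

\begin{proof}
The map $\cN_{i+1}\to\cN_i$ is surjective. Its kernel $\cG_i$ is the extension of $\cM\otimes f^*(\cO e_i)$ by $j_{1*}$ if $i<k$, and by $j_{0*}$ if $i\geq k$. By the projection formula,
\[ \iota_+\cN_n'=\bigoplus_{i<n}\cB\big[t^{-1},(1-t^2)^{-1}\big]\otimes e_i,\]
with Hodge filtration $\bigoplus_iF_{p-i}\cB\otimes e_i$ over $C$. For $n\leq k$, the module $\iota_+\cN_n$ has the same description, without inverting $t$ and with $C\cup\{0\}$ in place of $C$. So $v\mapsto\varepsilon(v\otimes e_i)$, taken in both factors of the fibre product, defines $\sD_X$-linear maps $\tau_i:\cB\to\cN_n$, compatible with the transition maps.

The operator $Q_i=-\d_t\circ g_i-g_i\lambda_i$ has polynomial coefficients, and
\begin{equation}\label{eq:Q}
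\d_t(g_iv\otimes e_i)=-Q_iv\otimes e_i+v\otimes e_{i+1}.
\end{equation}
Hence $\tau_iQ_i=\tau_{i+1}$. Put $\cB_i=V^{\alpha+\min(i,k)}\cB$, so that $Q_i$ maps $F_{p-1}\cB_{i+1}$ to $F_p\cB_i$. We claim that:
\begin{enumerate}[label=(\alph*)]
\item\label{cl:a} the sequence $0\to F_{p-1}\cB_{i+1}\xrightarrow{Q_i}F_p\cB_i\xrightarrow{\tau_i}F_{p+i}\cG_i\to0$ is exact, where $\tau_i$ is taken for $n=i+1$;
\item\label{cl:b} $\tau_i(F_p\cB_i)\subseteq F_{p+i}\cN_n$ for all $n$.
\end{enumerate}
Granting these, induction on $n$ and the five lemma show that $\tau_0$ induces isomorphisms
\[ F_pV^\alpha\cB\big/Q_0\cdots Q_{n-1}F_{p-n}\cB_n\xrightarrow{\sim}F_p\cN_n,\]
which proves the theorem.

The claims are local on $X$, so we may assume that $f$ omits two of the three values $0,1,-1$. Suppose first that it omits $\pm1$. Then $1-t^2$ is a unit near the support of $\cB$.

If $i<k$, then $F_{p+i}V^\beta\iota_+\cG_i=F_pV^\beta\cB\otimes e_i$ for all $\beta$, and $g_i$ is a unit. By \eqref{eq:Q}, claim \ref{cl:a} is then \eqref{eq:eps} for $\cG_i$ with $\beta=\alpha+i<0$. If $i\geq k$, tensoring with $e_i$ lowers the indices of the $V$-filtration by $a_i>0$. So \ref{S1} gives
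\[ F_{p+i}V^0\iota_+\cG_i=F_pV^{a_i}\cB\otimes e_i,\qquad F_{p+i}V^1\iota_+\cG_i=g_iF_pV^{a_i}\cB\otimes e_i .\]
Since $V^{a_i}\cB=\cB_i=\cB_{i+1}$, claim \ref{cl:a} is now \eqref{eq:eps} for $\cG_i$ with $\beta=0$.

For \ref{cl:b}, observe that
\[ V^\beta\iota_+\cN_n'=\bigoplus_{i<n}V^{\beta+a_i}(\cB[t^{-1}])\otimes e_i .\]
Indeed, the right-hand side induces the $V$-filtration on each layer, and the off-diagonal entry $t/g_i$ of $t\d_t$ maps $V^{\beta+a_i}$ into $V^{>\beta+a_{i+1}}$. By \ref{S1}, it follows that $v\otimes e_i\in F_{p+i}\iota_+\cN_n'$ for $v\in F_pV^{a_i}\cB$. For $n\leq k$, we have $F_p\cB\otimes e_i\subseteq F_{p+i}\iota_+\cN_n$ directly. Therefore
\[ \tau_i(F_pV^{a_i}\cB)\subseteq F_{p+i}\cN_n\qquad\text{for all $i$ and $n$.}\]
This is \ref{cl:b} for $i\geq k$. For $i<k$, the sheaf $F_pV^0\cB$ already surjects onto $F_{p+i}\cG_i$, by \eqref{eq:eps}. So \ref{cl:a} gives $F_p\cB_i=F_pV^0\cB+Q_iF_{p-1}\cB_{i+1}$. Since $a_i=0$ and $\tau_iQ_i=\tau_{i+1}$, claim \ref{cl:b} follows by descending induction on $i$.

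Suppose now that $f$ omits $0$ and one of $\pm1$. Then $\cN_n=\cN_n'$, and each $g_i$ has a simple zero at the remaining point. Also, $\cB_i=\cB$ is the step of index $b_i$ of the $V$-filtration along the remaining divisor. So the argument given for $i\geq k$ applies to all $i$, with $b_i$ in place of $a_i$.
\end{proof}

\subsection{Arbitrary codimension}

\begin{proof}[Proof of Theorem \ref{thm:main}\eqref{it:summand}]
It suffices to treat $V^\alpha\cB$, where $\cB=\iota_+\cM$ and $\alpha<0$. Choose an integer $k$ with $c=\alpha+k>0$. On $X\times\C^{k+1}$, with coordinates $y_0,\dots,y_k$ on the second factor, consider
\[ f'=(y_0f_1,\dots,y_0f_r,y_1,\dots,y_k).\]
Let $\cB'=\cM[y,\d_{t'}]$ be the direct image of $\cM\boxtimes\cO$ under the graph embedding of $f'$, and let $s'$ be its operator $s$. Grade $\cB'$ by $\deg y_i=1$ and $\deg\d_{t_i'}=-1$. In degree $l$, the operator $\theta_y=\sum y_i\d_{y_i}$ acts by $l+s'$. So each $F_pV^c\cB'$ is graded. Let $\Phi$ be the degree zero part of $V^c\cB'$, which is a filtered $\sD_X$-module.

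We first show that $\Phi$ underlies a pro-mixed Hodge module. By part \eqref{it:pos}, we have $V^c\cB'=\Flim_n\cN_n$ with $s'+c$ nilpotent on each $\cN_n$. Replacing $\cN_n$ by the image of $\cN_{n'}$ for $n'\gg n$, we may assume that $V^c\cB'\to\cN_n$ is surjective on every $F_p$. Then $(\cN_n,F)$ is graded, and its degree $l$ part is the generalised eigenspace of $\theta_y$ for the eigenvalue $l-c$. The $V$-filtration of $\cN_n$ along $y=0$ is therefore given by this grading. The degree zero part is $\gr_V^\beta\cN_n$, where
\[ \beta=k+1-c=1-\alpha>0 .\]
Apply the proof of Corollary \ref{cor:graded} to all the $\cN_n$, with one very general $\gamma$. We obtain a double inverse system $\cN_{n,l}$ of mixed Hodge modules on $X$ with $\gr_V^\beta\cN_n=\Flim_l\cN_{n,l}$. Choose an increasing sequence $l(n)$ such that $\gr_V^\beta\cN_n\to\cN_{n,l(n)}$ is bijective on $F_p$ for all $p\leq n$. Then $\Phi=\Flim_n\cN_{n,l(n)}$.

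Next, we note that $F_p\Phi$ is the sheaf of degree zero sections of $F_pV^c\cB'$ over $\{y\neq0\}$. Indeed, we may replace $F_pV^c\cB'$ by $F_p\cN_n$ for $n\gg0$. By \eqref{eq:chart}, a degree zero section of $F_p\cN_n$ over $\{y\neq0\}$ is a section of the corresponding sheaf $F_p\tV^\beta$. So it extends uniquely across $y=0$, by Lemma \ref{lem:blowup}.

It remains to split $V^\alpha\cB$ off $\Phi$. Over $\{y_0\neq0\}$, use the coordinates $z_i=y_i/y_0$ and $t'/y_0$. They identify the degree zero part of $\cB'[y_0^{-1}]$ with $\cB\otimes_\C B$, compatibly with $F$ and $V$. Here $B=\C[z,\d_z]\delta$ is the direct image of $\cO_{\C^k}$ under the graph embedding of $z=(z_1,\dots,z_k)$, and $\delta=1\otimes1$. We have $V^kB=B$, while $V^{>k}B=\sum_i\C[z,\d_z]z_i\delta$ does not contain $\delta$. The Euler operator of a product is the sum of those of the factors, so uniqueness of the $V$-filtration gives
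\begin{equation}\label{eq:product}
V^c(\cB\otimes B)=\sum_{l\geq0}V^{\alpha-l}\cB\otimes V^{k+l}B .
\end{equation}

For $v=\sum_\nu m_\nu\otimes\d_t^\nu$ in $F_pV^\alpha\cB$, consider the degree zero section
\[ v'=\sum_\nu y_0^{|\nu|}m_\nu\otimes\d_{t'}^{(\nu,0)}\in F_p\cB'.\]
Over $\{y_0\neq0\}$ it corresponds to $v\otimes\delta$, so it lies in $V^c$ by \eqref{eq:product}. Over $\{y_i\neq0\}$ with $i\geq1$, it lies in $V^c$ because $f'$ does not vanish there. Thus $v\mapsto v'$ defines a filtered $\sD_X$-linear map $V^\alpha\cB\to\Phi$. Choose a linear form $\chi:B\to\C$ which vanishes on $V^{>k}B$ and has $\chi(\delta)=1$. By \eqref{eq:product}, and since $F_{-1}B=0$, the map $\mathrm{id}\otimes\chi$ induces a filtered $\sD_X$-linear map $\Phi\to V^\alpha\cB$. It is a left inverse to $v\mapsto v'$.
\end{proof}

\end{document}
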